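\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hfill$\Box$\par\medbreak}

\begin{document}

\title{The Sum-Difference and Balog-Szemer\'edi-Gowers Inequalities\\
for Differential Entropy in One Data Processing Step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em sum-difference inequality} of Kontoyiannis and Madiman states that
$h(X+Y)+h(X)+h(Y)\leq 3h(X-Y)$ for independent continuous random variables
$X$ and $Y$. Its original proof uses a conditionally independent coupling.
The shortest later proof that we know of rests on two other sumset theorems,
the Ruzsa triangle inequality and the submodularity of the entropy of sums.
We give a proof that needs neither the coupling nor either theorem: It is one
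chain of three elementary inequalities, with a single use of data processing.
The same step also proves the Balog-Szemer\'edi-Gowers lemma for differential
entropy in a few lines. There it lowers the constant from $7$ to $6$ and
removes the conditioning from the main estimate.
\end{abstract}

{\small\noindent{\bf Keywords ---}
Differential entropy, sumset bounds, sum-difference inequality,
Balog-Szemer\'edi-Gowers lemma, data processing, mutual information}

\section{Introduction}

\subsection{Motivation}

If two finite subsets $A,B$ of an abelian group have few differences, then
they also have few sums. Ruzsa \cite{ruzsa96} made this precise through the
bound,
$$|A+B|\,|A|\,|B|\leq|A-B|^3.$$
Many bounds of this kind remain true when sets are replaced by independent
random variables and log-cardinalities by entropies. For discrete random
variables this was developed by Ruzsa \cite{ruzsa09} and Tao \cite{tao}, and
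for continuous ones by Kontoyiannis and Madiman \cite{KM}. The headline result
of \cite{KM}, Theorem~3.7 there, is the {\em sum-difference inequality}: For
independent $X,Y$,
\begin{equation}
h(X+Y)\leq 3h(X-Y)-h(X)-h(Y).
\label{eq:sd}
\end{equation}

The proof in \cite{KM}, modeled on that in \cite{tao}, takes three copies of
$(X,Y)$, two of them coupled so as to have the same difference. It then needs
an entropy identity for this coupling and a five-dimensional change of
variables. Lau and Nair \cite{LN} observe that (\ref{eq:sd}) also follows from
an entropic Katz-Tao inequality due to Tao and Vu, whose proof again uses
auxiliary couplings.

The simplest proof known to us is that of Li, Gavalakis and Kontoyiannis
\cite[Section~2.3]{LGK}. With the roles of $X$ and $Y$ interchanged, and with
$Y'$ an independent copy of $Y$, it reads,
\begin{equation}
h(X+Y)\leq h(X+Y-Y')\leq h(X-Y')+h(Y-Y')-h(Y)\leq 3h(X-Y)-h(X)-h(Y).
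\label{eq:LGK}
\end{equation}
The second inequality is the submodularity of the entropy of sums
\cite{KV,madiman}, and the third is the Ruzsa triangle inequality for
differential entropy \cite{KM}. Each of these is a theorem with its own data
processing proof. Our purpose is to show that both can be dispensed with, and
that (\ref{eq:sd}) is essentially no harder than the triangle inequality alone.

\subsection{Outline of main results}

Section~\ref{s:prelim} lists the textbook properties of entropy that we use.
No sumset inequality is assumed anywhere.

In Theorem~\ref{thm:sd} we prove (\ref{eq:sd}). We keep the auxiliary sum
$T=X+Y-Y'$ of \cite{LGK}, and write it in a second way,
$$T=X+(X'-Y')-(X'-Y).$$
The first expression shows that $I(T;Y)\geq h(X+Y)-h(X-Y)$. The second, by data
processing, shows that $I(T;Y)\leq 2h(X-Y)-h(X)-h(Y)$. That is the whole
argument.

Lemma~\ref{lem:drop} records the same step for an arbitrary sum of dependent
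terms. The two theorems used in (\ref{eq:LGK}) are special cases of it, and
they yield the Pl\"unnecke-Ruzsa inequality and its relatives in the usual way.

Finally, in Theorem~\ref{thm:bsg} we treat the result of \cite{KM} with the
longest proof, the {\em Balog-Szemer\'edi-Gowers lemma}. If $X_2,Y,X_1,Y'$ is
a Markov chain built from a dependent pair $(X,Y)$, then one application of
Lemma~\ref{lem:drop} gives:
$$h(X_2+Y')\leq 3h(X+Y)-h(X)-h(Y)+3I(X;Y).$$
This implies the lemma with a smaller constant. The inverse sumset results in
Section~4 of \cite{KM} are of a different nature, and they are not considered
here.

\section{Elementary Facts and Preliminaries}
\label{s:prelim}

Random variables are real-valued and have densities. As in \cite{KM}, the
entropies of the random variables in the statement of a theorem or corollary
are taken to be finite. No such assumption is made about auxiliary variables
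introduced in a proof.

We use the chain rule, and the invariance of entropy under translations and
under linear maps of determinant $\pm1$. Beyond these, we need only the
following facts about random vectors \cite{CT}:
\begin{enumerate}
\item[(a)] {\em Conditioning reduces entropy}: $h(A|B)\leq h(A)$. When
$h(A|B)$ is finite, the gap is $h(A)-h(A|B)=I(A;B)$.
\item[(b)] {\em Independence bound}: $h(A_1,\ldots,A_n)\leq h(A_1)+\cdots+h(A_n)$.
\item[(c)] {\em Data processing}: $I(F(A);B)\leq I(A;B)$ for any measurable $F$.
\end{enumerate}

These facts also guarantee that the entropies we meet exist. Indeed,
$-\log f(A)$ is the sum of $-\log f(A|B)$ and the information density, whose
negative part is always integrable. So if $h(A|B)$ exists and exceeds
$-\infty$, then the same is true of $h(A)$. If $h(A)$ exists and is less than
$+\infty$, then the same is true of $h(A|B)$. By the chain rule, the left side
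of~(b) therefore exists whenever the terms on the right are finite.

\section{Sumset Bounds in One Step}

\subsection{The sum-difference inequality}

\begin{theorem}[Sum-difference inequality]
\label{thm:sd}
If $X$ and $Y$ are independent, then:
$$h(X+Y)\leq 3h(X-Y)-h(X)-h(Y).$$
\end{theorem}

\noindent{\em Proof. }
Take $X'\sim X$ and $Y'\sim Y$ with $X,Y,X',Y'$ independent, and let,
$$U=X'-Y,\qquad V=X'-Y',\qquad T=X+Y-Y'=X+V-U.$$
Both $U$ and $V$ are distributed as $X-Y$. By independence and translation
invariance,
\begin{gather*}
h(T|Y')=h(X+Y),\qquad h(T|Y)=h(X-Y),\\
h(X,U,V|Y)=h(X,X',X'-Y')=2h(X)+h(Y).
\end{gather*}
Hence, using (a), (c) and (b) in turn,
\begin{align*}
h(X+Y)-h(X-Y)
&\leq h(T)-h(T|Y)=I(T;Y)\\
&\leq I(X,U,V;Y)=h(X,U,V)-2h(X)-h(Y)\\
&\leq 2h(X-Y)-h(X)-h(Y),
\end{align*}
which is the claimed bound.
\qed

\noindent{\em Note. }
The first line is the first step of (\ref{eq:LGK}). What differs is the bound
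on $h(T)$. When (\ref{eq:LGK}) is written out in full, it applies data
processing to one triple of variables to pass from $T$ to $Y-Y'$. It then
applies data processing to another triple, followed by the independence bound,
to estimate $h(Y-Y')$. In both applications the information can be measured
about the same variable $Y$, and the map $(X,U,V)\mapsto T$ does the work of
the two at once. The entropy of $Y-Y'$ never enters, and no intermediate
inequality has to be stated or proved.

\subsection{A general bound and the Pl\"unnecke-Ruzsa inequality}

The step just used has a simple general form: Removing a term from a sum of
dependent random variables raises its entropy by no more than the sum of the
entropies of all the terms minus their joint entropy.

\begin{lemma}[Removing a summand]
\label{lem:drop}
Let $W=(W_1,\ldots,W_n)$ and $R$ have a joint density, and let
$T=\pm W_1\pm\cdots\pm W_n$ for any fixed signs. If $h(W,R)$, $h(R)$, $h(T-R)$
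and all the $h(W_i)$ are finite, then $h(T)$ is finite and:
$$h(T)+h(W,R)\leq h(T-R)+h(R)+\sum_{i=1}^n h(W_i).$$
\end{lemma}

\noindent{\em Proof. }
By (a), $h(T|R)=h(T-R|R)\leq h(T-R)$. Also $h(T|R)>-\infty$, because the finite
quantity $h(W|R)$ equals $h(T|R)+h(W_2,\ldots,W_n|T,R)$, and the last term is
at most $\sum_{i\geq2}h(W_i)$. Therefore,
$$h(T)-h(T-R)\leq I(T;R)\leq I(W;R)\leq\sum_{i=1}^n h(W_i)-h(W|R),$$
and it remains to substitute $h(W|R)=h(W,R)-h(R)$.
\qed

The proof of Theorem~\ref{thm:sd} is the case $W=(X,U,V)$, $R=Y$. The two
theorems behind (\ref{eq:LGK}) are two further cases.

\begin{corollary}[Triangle inequality and submodularity for sums]
\label{cor:two}
For independent $X,Y,Z$:
\begin{align}
h(X-Z)+h(Y)&\leq h(X-Y)+h(Y-Z),\label{eq:tri}\\
h(X+Y+Z)+h(Y)&\leq h(X+Y)+h(Y+Z).\label{eq:kv}
\end{align}
\end{corollary}

\noindent{\em Proof. }
Apply Lemma~\ref{lem:drop} with $R=X$ and $T=W_1+W_2$, taking $W=(X-Y,Y-Z)$
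for (\ref{eq:tri}) and $W=(X+Y,Z)$ for (\ref{eq:kv}). In both cases,
$h(W,R)=h(X)+h(Y)+h(Z)$.
\qed

As in \cite{KM}, induction on (\ref{eq:kv}) gives the {\em Pl\"unnecke-Ruzsa
inequality} for independent $X,Y_1,\ldots,Y_n$,
$$h(X+Y_1+\cdots+Y_n)\leq h(X)+\sum_{i=1}^n\,[h(X+Y_i)-h(X)].$$
The doubling-difference inequality and the iterated sum bound follow from
Corollary~\ref{cor:two} by the short deductions given there, to which we have
nothing to add.

\subsection{The Balog-Szemer\'edi-Gowers lemma}

We now allow $X$ and $Y$ to be dependent. The three bounds in
(\ref{eq:bsg1}) and (\ref{eq:bsg2}) below are those of
\cite[Theorem~3.14]{KM}, except that the last one appears there with $7\log K$.

\begin{theorem}[Balog-Szemer\'edi-Gowers lemma]
\label{thm:bsg}
Suppose $I(X;Y)<\infty$, and let $X_2,Y,X_1,Y'$ be a Markov chain in which each
of $(X_2,Y)$, $(X_1,Y)$ and $(X_1,Y')$ is distributed as $(X,Y)$. Then:
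\begin{equation}
h(X_2+Y')\leq 3h(X+Y)-h(X)-h(Y)+3I(X;Y).
\label{eq:path}
\end{equation}
In particular, if $I(X;Y)\leq\log K$ and
$h(X+Y)\leq\frac12h(X)+\frac12h(Y)+\log K$ for some $K\geq1$, then:
\begin{gather}
h(X_2|X_1,Y)\geq h(X)-\log K,\qquad h(Y'|X_1,Y)\geq h(Y)-\log K,
\label{eq:bsg1}\\
h(X_2+Y'|X_1,Y)\leq\frac12h(X)+\frac12h(Y)+6\log K.
\label{eq:bsg2}
\end{gather}
\end{theorem}

\noindent{\em Proof. }
Let $R=X_2$ and $W=(X_2+Y,\,X_1+Y,\,X_1+Y')$, and take,
$$T=W_1-W_2+W_3=X_2+Y',$$
so that $T-R=Y'$. The map $(X_2,Y,X_1,Y')\mapsto(R,W)$ is triangular with unit
diagonal. By the Markov property, therefore,
$$h(W,R)=h(X)+h(Y|X)+h(X|Y)+h(Y|X)=2h(X)+2h(Y)-3I(X;Y).$$
Each $W_i$ is distributed as $X+Y$, so Lemma~\ref{lem:drop} shows that
$h(X_2+Y')$ is finite and,
$$h(X_2+Y')+2h(X)+2h(Y)-3I(X;Y)\leq h(Y)+h(X)+3h(X+Y).$$
This is (\ref{eq:path}). Inserting the two hypotheses involving $K$ and using
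(a) gives (\ref{eq:bsg2}). For (\ref{eq:bsg1}), the Markov property gives
$h(X_2|X_1,Y)=h(X)-I(X;Y)$ and $h(Y'|X_1,Y)=h(Y)-I(X;Y)$.
\qed

The proofs in \cite{tao} and \cite{KM} first establish a weak form of the
lemma, a bound on $h(X_1-X_2|Y)$, by means of a further conditionally
independent copy of $Y$. A second argument of similar length then upgrades it.
Neither the weak form nor the extra copy is needed here. Moreover,
(\ref{eq:path}) shows that the conditioning on $(X_1,Y)$ plays no part in
making the entropy of the sum small. It serves only to make $X_2$ and $Y'$
independent.

\subsection{Discrete entropy and the origin of the ideas}

The proofs above use only (a)--(c), the chain rule, translations, and integer
matrices of determinant $\pm1$. So they apply unchanged to random vectors in
$\mathbb{R}^d$, and to the Shannon entropy of discrete random variables in an
abelian group. In the discrete case, Theorem~\ref{thm:bsg} likewise replaces
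$7$ by $6$ in \cite[Theorem~3.1]{tao}.

We close by recording what is borrowed. The use of data processing to prove
sumset bounds for differential entropy is the method of \cite{KM}, and the
proof of Lemma~\ref{lem:drop} follows the pattern of the proof of the triangle
inequality there. For $n=1$ the lemma is a consequence of the identity in
\cite[Lemma~3]{MK}. For discrete variables it follows from the functional
submodularity used throughout \cite{tao}, since $W$ and $(R,T-R)$ each
determine $T$. The variable $T$ in Theorem~\ref{thm:sd} is taken from
\cite{LGK}.

The Markov chain in Theorem~\ref{thm:bsg} is Tao's \cite{tao}, and the identity
$X_2+Y'=W_1-W_2+W_3$ is the one applied to paths of length three in the
combinatorial proof of Sudakov, Szemer\'edi and Vu \cite{SSV}. A short proof of
a different entropic Balog-Szemer\'edi-Gowers lemma, in which one conditions on
$X+Y$, was given by Gowers, Green, Manners and Tao \cite[Lemma~A.2]{GGMT}; see
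also \cite{goh,LGK}. What is new here, as far as we know, is the choice of $W$
and $R$ that reduces each of Theorems~\ref{thm:sd} and~\ref{thm:bsg} to a
single data processing step, together with the bound (\ref{eq:path}).

\end{document}
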